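# Typical number of equilibria and depinning threshold for a massless directed polymer in a random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean number of equilibria of an elastic line in a Gaussian random potential in dimension $1+1$ is known to grow as $e^{rL}$, where $r$ is a generalized Lyapunov exponent of the Anderson model. We study the number in a single sample, for a line without confinement. For the discrete line with short-range disorder above a fixed strength, we prove that the number of equilibria divided by its mean tends to one as $L\to\infty$. The same holds for stable equilibria, and under an applied force up to any fraction $\alpha<1/\sqrt2$ of the annealed threshold. The quenched rates are therefore exactly the annealed ones. We also show that the Kac–Rice upper bound on the depinning threshold is asymptotically exact at strong disorder. Finally, for every disorder strength and every smooth correlator, we prove that the typical growth rate is at least the ordinary Lyapunov exponent. In the continuum this places it between $0.289/L_c$ and the annealed value $0.46/L_c$, where $L_c$ is the Larkin length.

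## 1. Introduction

An elastic line in a random medium has many force-free configurations, and these are responsible for its pinning. Fyodorov, Le Doussal, Rosso and Texier [1] computed their mean number by the Kac–Rice method. It grows exponentially with the length, at a rate given by the mean modulus of a random Schrödinger determinant. They deduced an upper bound $f_c^{\rm tot}$ on the depinning threshold. A mean can be dominated by rare samples, however, and the *quenched* rates, defined in [1] through $\langle\ln\mathcal N\rangle$, were left open.

Later work on this model has dealt with mean numbers. The annealed rates of manifolds in high embedding dimension were obtained in [2] and proved in [3]; see also [4]. Ruzayqat and Awadelkarim [5] found the annealed rate of the stable equilibria of the continuous line, and with it a sharper bound $f_c^{\rm st}$. They also studied periodic points of elliptic, volume-preserving stochastic flows on a torus. Under a condition on pairs of points, they showed that the typical growth rate lies between the sum of the positive Lyapunov exponents and the annealed rate. That theorem does not cover the elastic line, whose noise is degenerate and whose phase space is not compact. Equality of quenched and annealed complexities is known in mean-field models, notably pure spherical spin glasses [6, 7].

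Here we prove such an equality for a line with a single transverse dimension. Without a mass, two equilibria drawn from the annealed measure separate like an integrated random walk, as $\tau^{3/2}$. They meet so rarely that the second moment can be controlled. The mechanism is that of the $L^2$ phase of directed polymers in high dimension [8, 9], with the role of transience played by the unbound phase of a semiflexible chain [10]. The additional work lies in the two correlated Hessian determinants and in the singularity of the Kac–Rice density when the lines touch.

## 2. Model and main results

### 2.1. The continuous model

We take the energy of [1] at zero mass,

$$\mathcal H[u]=\int_0^L d\tau\Big[\frac\kappa2\,\dot u^2+V(u,\tau)-fu\Big],\qquad \langle V(u,\tau)V(u',\tau')\rangle=\delta(\tau-\tau')R(u-u').\tag{1}$$

The potential is centred Gaussian, $R$ is smooth and $R''''(0)>0$. We measure $u$ in units of $v_p=(|R''(0)|/R''''(0))^{1/2}$ and set

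$$\sigma=\frac{\sqrt{R''''(0)}}{\kappa}=L_c^{-3/2},\qquad \hat f=\frac{f}{\sqrt{|R''(0)|}},\qquad c(x)=\frac{R''(v_px)}{R''(0)}.\tag{2}$$

The normalized force $F=V'/\sqrt{|R''(0)|}$ has correlator $c$, with $c(0)=1$ and $c''(0)=-1$.

For fixed ends and $f=0$, the equilibria solve $\ddot u=\sigma F(u,\tau)$ with $u(0)=u(L)=0$. Precisely, they are the zeros of the map from the initial slope to $u(L)$, defined by the stochastic flow of this equation [11].

### 2.2. The discrete model

For $K\ge2$ monomers with unit spacing, the equilibria solve

$$(\Delta u)_i=u_{i+1}-2u_i+u_{i-1}=\sigma\big(F_i(u_i)-\hat f\big),\qquad 1\le i\le K,\tag{3}$$

where the $F_i$ are independent and have correlator $c$. We consider two boundary conditions.

- **Fixed ends:** $u_0=u_{K+1}=0$, with $f=0$.
- **Free ends:** $u_0=u_1$ and $u_{K+1}=u_K$, with a force $f$. We count the equilibria with $u_1\in[0,w]$, where $w\ge1$.

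We write $\mathcal N_{\rm tot}$ for the number of equilibria and $\mathcal N_{\rm st}$ for the number with positive definite Hessian. The symbol $\mathcal N_\bullet$ stands for either. When $\ln w=o(K)$, the means grow at the rates $r_\bullet-\hat f^2/2$ (Section 3). The corresponding annealed thresholds are

$$f_c^\bullet=\sqrt{2r_\bullet|R''(0)|}.\tag{4}$$

We call the disorder *short-range* if

$$|c(x)|+|c'(x)|+|c''(x)|=O(x^{-2})\qquad\text{as }|x|\to\infty.\tag{5}$$

This includes the standard choice $R(u)\propto e^{-u^2/2}$.

### 2.3. Main results

**Result 1: the number of equilibria is self-averaging.** *Consider the discrete model with short-range disorder, and fix $0<\alpha<1/\sqrt2$. There is a $\sigma_0$, depending only on $c$ and $\alpha$, such that for $\sigma\ge\sigma_0$ and $|f|\le\alpha f_c^{\rm tot}$,*

$$\frac{\operatorname{Var}\mathcal N_\bullet}{\langle\mathcal N_\bullet\rangle^2}\le A_\sigma\times\begin{cases}K^{-1/2}\ln K&\text{(fixed ends)},\\ w^{-1/3}+K^{-1/2}&\text{(free ends)},\end{cases}\tag{6}$$

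*with $A_\sigma$ independent of $K$ and $w$.*

From now on, limits with free ends are taken with $w\to\infty$ and $\ln w=o(K)$. Then $\mathcal N_\bullet/\langle\mathcal N_\bullet\rangle\to1$ in mean square, and the quenched rates are

$$\rho_\bullet(f):=\lim_{K\to\infty}\frac1K\big\langle\ln(1+\mathcal N_\bullet)\big\rangle=r_\bullet-\frac{f^2}{2|R''(0)|}.\tag{7}$$

The disorder strength is held fixed in this limit, and (7) has no correction in $1/\sigma$.

Next, define the depinning threshold $f_c$ as the supremum of the forces for which the line with free ends has a stable equilibrium with probability tending to one.

**Result 2: the bound on the depinning threshold is asymptotically exact.** *In the same model, fix $0<\alpha<1$. For $\sigma$ large enough and $|f|\le\alpha f_c^{\rm tot}$, with probability tending to one,*

$$\tfrac12\ln(1-\alpha^2)-o(1)\le\frac{\ln\mathcal N_\bullet}K-\Big(r_\bullet-\frac{\hat f^2}2\Big)\le o(1).\tag{8}$$

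*Moreover $\alpha f_c^{\rm tot}\le f_c\le f_c^{\rm st}\le f_c^{\rm tot}$. Hence, as $\sigma\to\infty$,*

$$f_c/f_c^{\rm tot}\to1,\qquad f_c\simeq\sqrt{2|R''(0)|\ln\sigma}.\tag{9}$$

The last result needs neither strong disorder nor (5), so it also covers periodic potentials. Let $\gamma_1>0$ be the Lyapunov exponent of $\ddot y=\sigma\eta(\tau)y$, where $\eta$ is a unit white noise, or of the lattice version of this equation. On the lattice we put $L=K+1$.

**Result 3: a typical sample has exponentially many equilibria.** *For the continuous or the discrete model with fixed ends, every $\sigma>0$ and every $\varepsilon>0$,*

$$\operatorname{Prob}\big(\mathcal N_{\rm tot}\ge e^{(\gamma_1-\varepsilon)L}\big)\to1\qquad\text{as }L\to\infty.\tag{10}$$

In the continuum, the known Airy function formula for $\gamma_1$ [12] gives

$$\gamma_1=\Big(\frac32\Big)^{1/3}\frac{\Gamma(2/3)}{2\,\Gamma(1/3)}\,\frac1{L_c}\simeq\frac{0.289}{L_c}.\tag{11}$$

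By Markov's inequality the typical rate is at most the annealed rate $C/L_c$, for which $C\simeq0.46$ was found numerically in [1]. Whether the two rates agree in the continuum is not decided here.

### 2.4. Outline

Section 3 gives the first moment and an inequality that decouples the Hessian determinant from any set of monomers. Section 4 expands the second moment in the contacts between two lines, and Section 5 sums the expansion. Results 1 and 2 follow in Section 6. Section 7 proves Result 3 and can be read on its own.

In Sections 3–6 and the Appendix we assume (5) and $\sigma\ge4$. The sign $\lesssim$ denotes an inequality up to a constant independent of $\sigma$, $f$, $K$ and $w$. We write $n_t$ for the centred normal density of standard deviation $t$.

## 3. Counting of equilibria

### 3.1. The first moment

We use the Kac–Rice formula in the following form [13, Ch. 6]. Let $G$ be a Gaussian field from an open subset of $\mathbb R^n$ to $\mathbb R^n$, with $C^2$ paths and non-degenerate values. Let $\Omega(t,G'(t))$ be a nonnegative lower semicontinuous weight. Then the mean of the sum of $\Omega$ over the zeros of $G$ in a Borel set is the integral over that set of

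$$p_{G(t)}(0)\,\big\langle\Omega\,|\det G'(t)|\;\big|\;G(t)=0\big\rangle,$$

where $p_{G(t)}$ is the density of $G(t)$.

Put $\phi=\Delta u/\sigma$, so that (3) reads $F_i(u_i)=\hat f+\phi_i$. The Hessian is

$$H=-\Delta+\sigma\operatorname{diag}(\zeta_1,\dots,\zeta_K),\qquad \zeta_i=F_i'(u_i).$$

At fixed $u$, the $\zeta_i$ are independent standard normal variables, independent of the $F_i(u_i)$. Let $W=|\det H|$ when we count all equilibria. When we count stable ones, let $W=\det H$ if $H>0$ and $W=0$ otherwise. In both cases set $Z=\langle W\rangle$. The two counts are treated together, and we drop the index $\bullet$.

To reach forces near $f_c^{\rm tot}$ we shall need the weighted count

$$\mathcal N^\beta=\sum_{\text{equilibria}}e^{-\beta|\phi|^2/2}\le\mathcal N,\qquad\beta\ge0,$$

which equals $\mathcal N$ at $\beta=0$. For both boundary conditions $\hat f\sum_i\phi_i=0$. The Kac–Rice formula therefore gives

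$$\langle\mathcal N^\beta\rangle=Z\,J\,e^{-K\hat f^2/2}(1+\beta)^{-K/2},\qquad J=\int du\prod_i\frac{\varphi(\phi_i)}\sigma,\tag{12}$$

where $\varphi=n_{1/\sqrt{1+\beta}}$.

For fixed ends, $J=1/\det(-\Delta)=1/(K+1)$. For free ends, we integrate over $u_1,\phi_1,\dots,\phi_{K-1}$ and find

$$J=\frac w\sigma\sqrt{\frac{1+\beta}{2\pi K}}.$$

### 3.2. A decoupling inequality

We claim that for every $S\subset\{1,\dots,K\}$,

$$\big\langle W\;\big|\;\zeta_i,\ i\in S\big\rangle\le Z\prod_{i\in S}4(1+|\zeta_i|).\tag{13}$$

Define $W_I$ and $Z_I$ from the submatrix $H_I$ of an interval $I$, with $W_\emptyset=1$. We also claim that, if a site $j\in I$ splits $I$ into $I_-$ and $I_+$, then

$$Z_I\ge\lambda\,Z_{I_-}Z_{I_+},\qquad \lambda_{\rm tot}=\sqrt{\frac2\pi}\,\sigma,\qquad \lambda_{\rm st}=\frac\sigma{\sqrt{2\pi}}-\frac12.\tag{14}$$

Both constants are at least $\sigma/4\ge1$.

*All equilibria.* The determinant is affine in each $\zeta_i$. For real $t,t'$ we have $\langle|t+t'\zeta|\rangle\ge\max(|t|,\sqrt{2/\pi}\,|t'|)$. Hence

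$$|t+t'\zeta|\le\big(1+\sqrt{\pi/2}\,|\zeta|\big)\,\langle|t+t'\zeta|\rangle.$$

Applying this at each site of $S$ in turn gives (13). The coefficient of $\zeta_j$ in $\det H_I$ is $\sigma\det H_{I_-}\det H_{I_+}$, which gives (14).

*Stable equilibria.* Write $W_\pm=W_{I_\pm}$. Let $W'_\pm$ be the same quantity with the neighbour of $j$ removed, and let $W'_\pm=0$ if $I_\pm$ is empty. Then

$$W_I\ge\mathbf 1_{\zeta_j>0}\big(H_{jj}W_-W_+-W_-'W_+-W_-W_+'\big).$$

Indeed, if both blocks are positive definite, $W_I$ is the positive part of the bracket by the Schur complement formula. Otherwise the bracket is not positive.

Now $H_{jj}\ge1+\sigma\zeta_j$, and by induction on $|I|$ we have $\langle W'_\pm\rangle\le\langle W_\pm\rangle$. Averaging gives $Z_I\ge(\frac12+\frac\sigma{\sqrt{2\pi}}-1)Z_{I_-}Z_{I_+}$, which is (14).

Fischer's inequality for positive definite matrices gives

$$W\le\prod_{i\in S}\sigma(1+|\zeta_i|)\prod_IW_I,$$

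where $I$ runs over the intervals left after removing $S$. Repeated use of (14) gives $\prod_IZ_I\le(4/\sigma)^{|S|}Z$. This proves (13).

### 3.3. The annealed rates

For fixed ends, (14) makes the sequence $\ln(\lambda Z_{n-1})$ superadditive in $n$, where $Z_{n-1}$ refers to $n-1$ monomers. Thus $r_\bullet=\lim K^{-1}\ln Z$ exists. Passing to free ends shifts $\zeta_1$ and $\zeta_K$ by $1/\sigma$. By (13), this changes $Z$ by a factor bounded above and below, so the rate is the same.

Equation (14) also gives $Z\ge\lambda^K$. Together with Hadamard's inequality, this yields

$$\lambda_\bullet\le e^{r_\bullet}\le\lambda_\bullet+4.\tag{15}$$

## 4. Counting of pairs of equilibria

We shall prove (6) for the weighted count $\mathcal N^\beta$, for $|f|\le\alpha f_c^{\rm tot}$ and large $\sigma$, whenever

$$\alpha^2<\frac{1+2\beta}{2+2\beta}.\tag{16}$$

Under (16) we can fix numbers $\mu$ and $s$ such that

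$$\mu>\frac{1+\beta}{1+2\beta},\qquad \tfrac12<s<1,\qquad 2\alpha^2\mu<2s-1.\tag{17}$$

The constants below may depend on $c,\alpha,\beta,\mu,s$.

### 4.1. The two-point Kac–Rice formula

Consider two distinct equilibria $u^1,u^2$, and put

$$x=u^1-u^2,\qquad \xi=\phi^1-\phi^2=\Delta x/\sigma,\qquad \xi^+=\phi^1+\phi^2.$$

For $x\ne0$, the vector $(F(u+x),F(u),F'(u+x),F'(u))$ has a density $p_x$ (see the Appendix).

Almost surely, no pair has $x_i=0$ at any site. To see this, fix the nonempty proper subset $E$ of sites on which $x$ vanishes. Such pairs are zeros of a non-degenerate Gaussian field in $2K-|E|$ variables, obtained by dropping the equations for $u^2$ on $E$. They must also satisfy $(\Delta x)_i=0$ at a site $i\in E$ that has a neighbour outside $E$. This confines them to a set of measure zero, on which the Kac–Rice integral vanishes.

The diagonal terms of $(\mathcal N^\beta)^2$ add up to at most $\mathcal N^\beta$. Dividing the Kac–Rice integral for pairs by the square of (12), we obtain

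$$\frac{\langle(\mathcal N^\beta)^2\rangle}{\langle\mathcal N^\beta\rangle^2}\le\frac1{\langle\mathcal N^\beta\rangle}+\frac1{J^2Z^2}\int du^1du^2d\zeta^1d\zeta^2\;W(\zeta^1)W(\zeta^2)\prod_i\frac{q_{x_i}(\phi_i^1,\phi_i^2,\zeta_i^1,\zeta_i^2)}{\sigma^2},\tag{18}$$

where

$$q_x=(1+\beta)\,e^{\hat f^2+\hat f\xi^+-\frac\beta4[(\xi^+)^2+\xi^2]}\;p_x(\hat f+\phi^1,\hat f+\phi^2,\zeta^1,\zeta^2).\tag{19}$$

The factors $e^{\hat f\xi_i^+}$ could be inserted because their product is one. At infinite separation $q_x$ factorizes:

$$q_\infty=\varphi(\phi^1)\,\varphi(\phi^2)\,n_1(\zeta^1)\,n_1(\zeta^2).$$

### 4.2. Expansion in the contacts

In (18) we use $q_x\le q_\infty+(q_x-q_\infty)_+$ and expand the product. Let $I_S$ be the term in which the second summand is chosen on the set $S$, whose elements we call *contacts*. Since $I_\emptyset=1$,

$$\frac{\operatorname{Var}\mathcal N^\beta}{\langle\mathcal N^\beta\rangle^2}\le\frac1{\langle\mathcal N^\beta\rangle}+\sum_{S\neq\emptyset}I_S.\tag{20}$$

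Introduce

$$g(x)=\min(1,|x|),\qquad \omega(x)=\min(1,x^{-2}),\qquad T=1+|\zeta^1|+|\zeta^2|+\frac{|\xi|+|\zeta^1-\xi/x|}{g(x)}.$$

The Appendix proves that there are constants $A_0$ and $b\ge2$ such that, for all $x\ne0$,

$$32\int d\zeta^1d\zeta^2\;T^3\,(q_x-q_\infty)_+\le2A\,\omega(x)\,n_{bg(x)}(\xi)\,n_b(\xi^+),\qquad A=A_0e^{\mu\hat f^2}.\tag{21}$$

Off $S$, the variables $\zeta_i^1$ and $\zeta_i^2$ are independent standard normals. Integrating them by (13) replaces $W(\zeta^1)W(\zeta^2)$ by at most $Z^2\prod_{i\in S}16\,T_i^2$. The determinants have now disappeared, and (21) applies at each contact.

Next we change variables to $x$ and $x^+=u^1+u^2$. The Jacobian $2^{-K}$ cancels the factors of 2 in (21) and in

$$\varphi(\phi^1)\varphi(\phi^2)=2\,n_{b_0}(\xi)\,n_{b_0}(\xi^+),\qquad b_0=\sqrt{2/(1+\beta)}.$$

For fixed ends, the integral over $x^+$ equals $J$. For free ends, we enlarge the domain to $|x_1|\le w$ and $0\le x_1^+\le2w$. The integral over $x^+$ is then at most $\sqrt2\,J$, because $b\ge b_0$. Therefore

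$$I_S\le\frac2J\,\mathcal I_S,\qquad \mathcal I_S=\int dx\prod_{i\notin S}\frac{n_{b_0}(\xi_i)}\sigma\prod_{i\in S}\frac{A\,\omega(x_i)\,n_{bg(x_i)}(\xi_i)}\sigma.\tag{22}$$

### 4.3. The term with all monomers in contact

For $S=\{1,\dots,K\}$, the integral (22) diverges logarithmically at $x=0$. For this one term we use the fact that two nearby equilibria have nearly singular Hessians.

The matrix $\bar H=-\Delta+\sigma\operatorname{diag}(\xi_i/x_i)$ annihilates $x$, so $\det\bar H=0$. Change its diagonal entries one at a time into those of the Hessian at $u^1$. Every row that occurs has $\ell^1$ norm at most $\sigma T_j$, and $|\zeta_i^1-\xi_i/x_i|\le|x_i|T_i$. Hadamard's inequality gives

$$W(\zeta^1)\le K\max_i|x_i|\prod_j\sigma T_j.$$

The recursion $x_{j+1}=(2+\sigma\xi_j/x_j)x_j-x_{j-1}$, with $|x_0|\le|x_1|$, gives $\max_i|x_i|\le|x_1|\prod_j\sigma T_j$. Hence

$$W(\zeta^1)\le K|x_1|\prod_j(\sigma T_j)^2.$$

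We also have $W(\zeta^1)\le Z\prod_j4T_j$ by (13). Take the geometric mean of these two bounds with weights $1/K$ and $1-1/K$. Since $Z\ge1$,

$$W(\zeta^1)\le2\sigma^2|x_1|^{1/K}\,Z\prod_j4T_j^2.$$

The third power of $T$ in (21) accommodates the extra factors. Thus, for the full set $S$, the bound (22) holds with the additional factor $2\sigma^2|x_1|^{1/K}$ in the integrand.

## 5. Relation with the pinning of a semiflexible chain

The integral $\mathcal I_S$ is the weight of a chain $x$ with bending energy, attracted to the origin at the sites of $S$. We now show that this chain is unbound when $\sigma$ is large.

### 5.1. Transfer operators

For a function $\Psi(x,x')$ of the current and the previous position, define

$$\begin{aligned}P\Psi(x,x')&=\big\langle\Psi(2x-x'+\sigma b_0\,\eta,\;x)\big\rangle,\\ B\Psi(x,x')&=A\,\omega(x)\,\big\langle\Psi(2x-x'+\sigma b\,g(x)\,\eta,\;x)\big\rangle,\end{aligned}$$

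with $\eta$ standard normal. Then

$$\mathcal I_S=\int dx_1\,(Q_1\cdots Q_K\,\delta)(x_1,x_0),\tag{23}$$

where $Q_i=B$ for $i\in S$ and $Q_i=P$ otherwise. For fixed ends, $x_0=0$ and $\delta$ stands for $\delta(x)$. For free ends, $x_0=x_1$, $|x_1|\le w$ and $\delta$ stands for $\delta(x-x')$.

We use the test functions

$$\chi(x)=\omega(x)\,g(x)^{-s},\qquad \theta(x)=g(x)^{s-1},\qquad \psi(x,x')=\chi(x)\,\theta(x').$$

The function $\chi$ is integrable and satisfies $\chi\le|x|^{-s}$. Also $1\le\theta\le1+|x|^{s-1}$, so $\chi\le\psi$. When an operator acts on $\chi$ or $\theta$, these are regarded as functions of the current position.

### 5.2. Elementary bounds

For a fixed exponent $0<s'<1$, and for all real $y$ and $t>0$,

$$\langle|y+t\eta|^{-s'}\rangle\lesssim(t+|y|)^{-s'},\qquad n_t(y)\lesssim(t+|y|)^{-1}.$$

Take $t=\sigma b\,g(x)$, and $y=2x-x'$ or $y=x-x'$. Then

$$t+|y|\ge M:=\max\big(\sigma g(x),\,g(x')\big).$$

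For $|x|\le1$ this follows from $t\ge2|x|$, and for $|x|>1$ from $t\ge1$. Consequently,

$$B\delta\lesssim A\omega M^{-1},\qquad B\chi\lesssim A\omega M^{-s},\qquad B\psi\lesssim A\omega\,\theta(x)M^{-s},\qquad B\theta\lesssim A\omega\,\theta(x)\le A\chi.$$

We bound the powers of $M$ by

$$M^{-1}\le(\sigma g(x))^{-s}\theta(x'),\qquad M^{-s}\le(\sigma g(x))^{1-2s}\theta(x'),\qquad M^{-s}\le(\sigma g(x))^{-s}.$$

Set $\vartheta=A_1A\,\sigma^{1-2s}$, with a sufficiently large constant $A_1$. We obtain

$$B\delta\le\vartheta\psi,\qquad B\psi\le\vartheta\psi,\qquad B\psi\le\vartheta\,\omega/g,\qquad B\chi\le\vartheta\chi.\tag{24}$$

Now consider $n\ge1$ free steps. The final position is Gaussian with variance at least $\sigma^2b_0^2n^3/3$, and the final slope has variance $\sigma^2b_0^2n$.

For $n\ge2$, the previous position has conditional variance at least $\sigma^2b_0^2/5$ given the final one, as the last two noise variables alone show. The conditional mean of $\theta$ at the previous position is then bounded. For $n=1$ the previous position is $x$ itself. Hence

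$$P^n\psi\lesssim\sigma^{-1}n^{-3/2}\,\theta(x),\qquad P^n\delta\lesssim\sigma^{-1}n^{-\nu},\tag{25}$$

where $\nu=3/2$ for fixed ends and $\nu=1/2$ for free ends. Applying $B$, and increasing $A_1$ if necessary, we get for $n\ge2$

$$BP^{n-1}\psi\le\vartheta\,n^{-3/2}\chi,\qquad BP^{n-1}\delta\le\vartheta\,n^{-\nu}\chi.\tag{26}$$

By (4) and (15), $\hat f^2\le2\alpha^2\ln(\sigma+4)$. So (17) gives

$$\vartheta\lesssim\sigma^{2\alpha^2\mu+1-2s}\to0\qquad\text{as }\sigma\to\infty.$$

We take $\sigma$ large enough that $\vartheta\le1/4$.

### 5.3. Summation over the contacts

Let $S=\{i_1<\dots<i_k\}$. Set $i_{k+1}=K+1$ and define the gaps $m_j=i_{j+1}-i_j$. Applying (24) and (26) from right to left gives

$$Q_{i_1}\cdots Q_K\,\delta\le\vartheta^k\,m_k^{-\nu}\prod_{j<k}m_j^{-3/2}\;\psi.\tag{27}$$

Here $\psi$ can be replaced by $\chi$ unless all the gaps equal one. In particular, we may use $\chi$ when $i_1=1$ and $S$ is not the full set.

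*The gaps.* They add up to $N=K+1-i_1$, so the largest is at least $N/k$. The product in (27) can only increase if we give the exponent $\nu$ to the largest gap and $3/2$ to all the others. Since $\sum_m m^{-3/2}<3$, the sum of the prefactors over all $S$ with a given $i_1$ is at most

$$\sum_{k\ge1}\vartheta^k\,k\,(k/N)^\nu\,3^{k-1}\lesssim N^{-\nu}.\tag{28}$$

*The first contact.* For $i=i_1\ge2$,

$$\int dx_1\,(P^{i-1}\psi)(x_1,x_0)\lesssim\begin{cases}1/i&\text{(fixed ends)},\\ \min(1,\,w\,i^{-3/2})&\text{(free ends)}.\end{cases}\tag{29}$$

To prove this, integrate over all real $x_1$. The position $x_i$ then has constant density, equal to $1/i$ for fixed ends and to $1$ for free ends. Given $x_i$, the previous position is Gaussian:

$$x_{i-1}=\frac{i-1}i\,x_i-\sigma b_0\sum_{l<i}\frac li\,\eta_l\quad\text{(fixed)},\qquad x_{i-1}=x_i-\sigma b_0\sum_{l<i}\eta_l\quad\text{(free)}.$$

Its variance is at least $\sigma^2b_0^2/4$, so the conditional mean of $\theta(x_{i-1})$ is bounded. This gives the bounds $1/i$ and $1$. The bound $w\,i^{-3/2}$ follows from (25) and $\int_{-w}^w\theta\lesssim w$. For $i=1$, the same bounds hold with $\int\chi$ on the left.

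*Fixed ends.* The integral (22) is invariant under the reflection $i\to K+1-i$. Either $S$ or its mirror image has $i_1\le(K+1)/2$. Leaving aside the full set, we obtain

$$\sum_SI_S\lesssim(K+1)\sum_{i\le(K+1)/2}\frac{K^{-3/2}}{i}\lesssim\frac{\ln K}{\sqrt K}.$$

*Free ends.* Splitting the sum at $i=K/2$, and again leaving aside the full set,

$$\sum_SI_S\lesssim\frac{\sigma\sqrt K}w\sum_{i=1}^K\frac{\min(1,w\,i^{-3/2})}{\sqrt{K+1-i}}\lesssim\sigma\big(w^{-1/3}+K^{-1/2}\big).$$

*The full set.* By (24), $B^K\delta\le\vartheta^K\omega/g$. Section 4.3 then bounds this term by a constant times

$$\frac{\sigma^2\vartheta^K}J\int dx\;|x|^{1/K}\,\frac{\omega(x)}{g(x)}\lesssim\frac{\sigma^2K\,4^{-K}}J,$$

which is exponentially small in $K$.

Finally, (12) and $Z\ge(\sigma/4)^K$ give $\langle\mathcal N^\beta\rangle\ge2^KJ$ for large $\sigma$, because $\alpha<1$. Inserting these estimates in (20) proves (6) for $\mathcal N^\beta$ under condition (16).

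## 6. Typical rates – Depinning

Taking $\beta=0$ in (16) proves Result 1. By Chebyshev's inequality, $K^{-1}\ln(1+\mathcal N_\bullet)$ then converges in probability to $r_\bullet-\hat f^2/2$, which is positive by (15). This gives the lower bound in (7), since the logarithm is nonnegative. Jensen's inequality gives the upper bound.

For Result 2, choose $1+\beta=1/(1-\alpha^2)$. The right side of (16) is then $(1+\alpha^2)/2$, so (16) holds. With probability tending to one,

$$\mathcal N_\bullet\ge\mathcal N_\bullet^\beta\ge\tfrac12\langle\mathcal N_\bullet^\beta\rangle.$$

Together with (12), this is the lower bound in (8). The upper bound is Markov's inequality.

By (15), $r_{\rm st}-\alpha^2r_{\rm tot}\to\infty$ as $\sigma\to\infty$. For large $\sigma$, the lower bound in (8) therefore produces exponentially many stable equilibria at every force up to $\alpha f_c^{\rm tot}$. Above $f_c^{\rm st}$ their mean number tends to zero, as in [1, 5]. Hence $\alpha f_c^{\rm tot}\le f_c\le f_c^{\rm st}$. Letting $\alpha\to1$ and using (15) gives (9).

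## 7. Arbitrary disorder strength: relation with the Lyapunov exponent

We now prove Result 3, treating the continuous and the discrete models together. We show that an interval of initial slopes of length about $e^{-(\gamma_1-\varepsilon)L}$ contains an equilibrium with high probability. In Step 3 we follow a leading point and a nearby competitor, an idea taken from the work of Cranston, Scheutzow and Steinsaltz on isotropic flows [14].

Let $X_\tau(p)=(u,\dot u)$ be the solution at position $\tau$ with $X_0(p)=(0,p)$. On the lattice, $\dot u$ means $u_{\tau+1}-u_\tau$. The map $p\mapsto X_\tau(p)$ is continuous and injective, and depends only on the disorder up to $\tau$. Define the extrapolated end point

$$Y_\tau(p)=u+(L-\tau)\,\dot u.$$

It is a martingale in $\tau$, with variance at most $\sigma^2L^2$ per unit length. It starts at $Y_0(p)=Lp$, and the equilibria are the zeros of $Y_L$.

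The difference $\mathbf x=(x,\dot x)$ of two solutions is a Markov process. In law it obeys

$$\ddot x=\sigma\,h(x)\,\eta(\tau),\qquad h^2=2(1-c).\tag{30}$$

The zeros of $1-c$ are isolated and quadratic, because $c(x_0)=1$ makes $x_0$ a period of $c$. We can thus take $h$ smooth, with $h'(0)=1$ and $|h(x)|\le|x|$.

### 7.1. Step 1: two nearby solutions

Fix $0<\varepsilon<\gamma_1$. For an integer length $\ell\ge3$, put

$$G=\ln\frac{|\mathbf x_\ell|}{2|\mathbf x_0|}.$$

Since $|h(x)|\le|x|$, the fourth moment of $G$ is bounded uniformly in $\mathbf x_0$. In the continuum, Itô's formula shows that $\ln|\mathbf x|$ has bounded drift and diffusion coefficients. On the lattice, each step applies a matrix of determinant one whose norm is at most a constant times $1+\sigma|\eta|$.

As $\mathbf x_0\to0$ with direction tending to $v$, the vector $\mathbf x_\ell/|\mathbf x_0|$ converges in probability to $\mathsf M_\ell v$. Here $\mathsf M_\ell$ is the transfer matrix of $\ddot y=\sigma\eta y$.

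We use the following form of Furstenberg's theorem [15, Chs. II–III]. Consider i.i.d. matrices in $SL(2,\mathbb R)$ with integrable logarithmic norm, whose support generates a noncompact group preserving no finite union of lines. Then the Lyapunov exponent is positive, and $\ell^{-1}\langle\ln|\mathsf M_\ell v|\rangle$ converges to it uniformly in the unit vector $v$. These hypotheses are classical for the Anderson model.

We can therefore choose $\ell$, and then a small $d_0>0$, such that

$$\langle G\rangle\ge(\gamma_1-\varepsilon/2)\,\ell\qquad\text{for }0<|\mathbf x_0|\le d_0.\tag{31}$$

We take $d_0$ so small that $h$ has no zero in $(0,2d_0]$. There is then a $\pi_0>0$ such that

$$\operatorname{Prob}(x_\ell>0,\ \dot x_\ell>1)\ge\pi_0\qquad\text{for }|\mathbf x_0|=d_0.\tag{32}$$

On the lattice, one of the first two steps has non-degenerate noise, and almost surely so do all later steps. Thus $\mathbf x_\ell$ has full support. In the continuum, any smooth path that is affine near its passages through zeros of $h$ solves (30) for a smooth control $\eta$. The support theorem [16] makes the probability in (32) positive. In both cases this probability is lower semicontinuous in $\mathbf x_0$, so it has a positive minimum on the circle.

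### 7.2. Step 2: stretching of an interval

Let $\mathcal J\subset[-1,1]$ be a closed interval of length at least $\frac13e^{-(\gamma_1-\varepsilon)L}$. All estimates below are uniform in $\mathcal J$. Put

$$d_j=\min\big(d_0,\ \tfrac12\operatorname{diam}X_{j\ell}(\mathcal J)\big)\qquad (j\ge1),$$

and let $d_{\rm in}$ be the same quantity at $j=0$.

Let $p_j$ maximize $Y_{j\ell}$ over $\mathcal J$. Since $X_{j\ell}(\mathcal J)$ is connected, there is a $p_j'\in\mathcal J$ whose image lies at distance exactly $d_j$ from that of $p_j$ (at distance $d_{\rm in}$ when $j=0$). We take the smallest admissible values, so both points depend only on the disorder up to $j\ell$.

Let $G_j$ be the variable $G$ for this pair over the next segment of length $\ell$. Then $d_{j+1}\ge\min(d_0,d_je^{G_j})$, with $d_{\rm in}$ in place of $d_j$ when $j=0$. With the same convention,

$$G_j\le\ln d_{j+1}-\ln d_j+|G_j|\,\mathbf 1_{d_{j+1}=d_0}.$$

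Set $\varepsilon_1=\varepsilon/(4\gamma_1)$ and $n=\lfloor(1-\varepsilon_1)L/\ell\rfloor$. Let $n_*$ be the number of $j\in\{1,\dots,n\}$ with $d_j=d_0$. Summing over $j<n$ and using the Cauchy–Schwarz inequality,

$$\sum_{j<n}G_j\le(\gamma_1-\varepsilon)L+O(1)+\Big(n_*\sum_{j<n}G_j^2\Big)^{1/2}.\tag{33}$$

Now apply Chebyshev's inequality to the martingale parts of both sums. With probability tending to one, (31) shows that the left side is at least $(\gamma_1-\frac34\varepsilon)L-o(L)$, while $\sum G_j^2=O(L)$. Hence $n_*\ge\pi_1L$ for a constant $\pi_1>0$.

### 7.3. Step 3: spreading of the end point

Let $\bar Y_j=\max_{\mathcal J}Y_{j\ell}$. Keeping only the two points $p_j$ and $p_j'$,

$$\bar Y_{j+1}\ge\bar Y_j+\big[Y_{(j+1)\ell}(p_j)-Y_{j\ell}(p_j)\big]+\big[Y_{(j+1)\ell}(p_j')-Y_{(j+1)\ell}(p_j)\big]_+.\tag{34}$$

Sum this up to position $L$, shortening the last segment if necessary. The first brackets form a martingale of variance at most $\sigma^2L^3$.

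The second brackets are nonnegative. If $1\le j\le n$ and $d_j=d_0$, then by (32) the second bracket is at least $\varepsilon_1L-\ell$ with conditional probability at least $\pi_0$. With probability tending to one, this happens at least $\pi_0n_*-o(L)$ times. Therefore, with probability tending to one,

$$\max_{\mathcal J}Y_L\ge\big(\varepsilon_1\pi_0\pi_1-o(1)\big)L^2>0.$$

The symmetry $u\to-u$ gives $\min_{\mathcal J}Y_L<0$ in the same way. So $Y_L$ has a zero in the interior of $\mathcal J$ with probability tending to one.

### 7.4. Step 4: counting

Divide $[0,1]$ into $\lceil2e^{(\gamma_1-\varepsilon)L}\rceil$ equal intervals. The mean fraction of them without an interior zero tends to zero. By Markov's inequality, with probability tending to one at least half of them contain an equilibrium. This proves (10).

## 8. Conclusion

For a massless discrete line with sufficiently strong short-range disorder, the Kac–Rice formula of [1] gives the number of equilibria of almost any long sample, including the prefactor. This determines the quenched rates of all equilibria and of stable equilibria over a range of forces. It also shows that the annealed bound on the depinning threshold becomes exact at strong disorder.

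The determinant entering the formula is not itself self-averaging. Hadamard's inequality gives $\gamma_1\le\langle\ln(4+\sigma|\zeta|)\rangle$, which for large $\sigma$ is strictly smaller than $r_{\rm tot}$ by (15). In this regime the typical count follows the generalized Lyapunov exponent and not the ordinary one.

For weak disorder and in the continuum we have proved less: typical growth is exponential, with a rate of at least $\gamma_1$. We have not optimized $\sigma_0$, and we do not know whether (7) holds for every $\sigma$ for a correlator such as $e^{-u^2/2}$. With a positive mass or a periodic potential, two lines meet at a positive density of sites, and the second-moment argument does not apply.

## Appendix. The one-site estimate (21)

Let $\Sigma_x$ be the covariance matrix of $z=(F(u+x),F(u),F'(u+x),F'(u))$. By (5), $c$ is integrable, so its Fourier transform is continuous and positive on some interval. For $x\ne0$, no nontrivial combination of $e^{ikx}$, $1$, $ke^{ikx}$ and $k$ vanishes on an interval of $k$. Hence $\Sigma_x$ is invertible, and in particular $|c(x)|<1$. Since $c(x)=1-x^2/2+o(x^2)$ and $c(x)\to0$ at infinity,

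$$g^2\lesssim1-c\le2g^2,\qquad 1\lesssim1+c\le2.\tag{A.1}$$

**The marginal.** Integrating (19) over $\zeta^1$ and $\zeta^2$ gives

$$\frac{1+\beta}{2\pi\sqrt{1-c^2}}\exp\Big\{\hat f^2+\hat f\xi^+-\frac\beta4\big[(\xi^+)^2+\xi^2\big]-\frac{(2\hat f+\xi^+)^2}{4(1+c)}-\frac{\xi^2}{4(1-c)}\Big\}.$$

By (A.1), the exponent is at most

$$\frac{\hat f^2}2+\frac{\hat f\xi^+}2-\frac{1+2\beta}8(\xi^+)^2-\frac{\xi^2}{8g^2}.$$

The maximum of the first three terms over $\xi^+$ is $\frac{1+\beta}{1+2\beta}\hat f^2$. By (17), there are therefore $\mu'<\mu$ and $\epsilon>0$ such that

$$\int d\zeta^1d\zeta^2\,q_x\lesssim\frac1g\exp\Big\{\mu'\hat f^2-\epsilon(\xi^+)^2-\frac{\xi^2}{8g^2}\Big\}.\tag{A.2}$$

**The polynomial weight.** Under $p_x$, the variables $\zeta^1$, $\zeta^2$ and $(\zeta^1-\xi/x)/g$ are centred Gaussians with uniformly bounded variances. For the last one and $|x|\le1$, this follows from Taylor's formula and $\langle F''^2\rangle<\infty$.

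Condition on the two orthonormal variables $(z_1+z_2)/\sqrt{2(1+c)}$ and $\xi/\sqrt{2(1-c)}$, where $z_1+z_2=2\hat f+\xi^+$. Using (A.1), we get for each fixed $k$

$$\langle T^k\mid z_1,z_2\rangle\lesssim\big(1+|\hat f|+|\xi^+|+|\xi|/g\big)^k.\tag{A.3}$$

The exponential factor in (19) depends only on $z_1$ and $z_2$, so it does not change this conditional law.

Choose $b\ge2$ with $1/(2b^2)<\min(\epsilon,1/8)$. Any polynomial of the form (A.3) is then absorbed by (A.2), and

$$\int d\zeta^1d\zeta^2\,T^kq_x\lesssim e^{\mu\hat f^2}\,n_{bg}(\xi)\,n_b(\xi^+).\tag{A.4}$$

**Bounded separations.** Fix $x_*\ge1$ such that $\|\Sigma_x-\mathbb 1\|\le1/2$ for $|x|\ge x_*$. For $|x|\le x_*$ we have $(q_x-q_\infty)_+\le q_x$ and $\omega\ge x_*^{-2}$. So (A.4) gives (21).

**Large separations.** For $|x|>x_*$ and $0\le t\le1$, let $p^t$ be the centred Gaussian density with covariance $\mathbb 1+t(\Sigma_x-\mathbb 1)$. Let $q^t$ be obtained from it by (19). By (5),

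$$|\partial_t\ln p^t(z)|\lesssim\omega(x)\,(1+|z|^2),$$

and consequently

$$|q_x-q_\infty|\lesssim\omega(x)\int_0^1dt\;(1+|z|^2)\,q^t.$$

The bounds (A.2) and (A.3) hold for $q^t$ uniformly in $t$, with $g=1$ and $c$ replaced by $tc$. Since $|z|\lesssim|\hat f|+|\xi^+|+T$, the factor $1+|z|^2$ is absorbed as in (A.4). This completes the proof of (21).

## References

[1] Y. V. Fyodorov, P. Le Doussal, A. Rosso and C. Texier, Exponential number of equilibria and depinning threshold for a directed polymer in a random potential, Ann. Phys. **397**, 1 (2018); arXiv:1703.10066.

[2] Y. V. Fyodorov and P. Le Doussal, Manifolds in high dimensional random landscape: complexity of stationary points and depinning, arXiv:1908.09217.

[3] G. Ben Arous, P. Bourgade and B. McKenna, Landscape complexity beyond invariance and the elastic manifold, arXiv:2105.05051.

[4] Y. V. Fyodorov, P. Le Doussal and A. Ossipov, Large deviations of spectral determinants of matrix-valued random Schrödinger operators and Dyson Brownian motion in cubic potentials, arXiv:2511.00954.

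[5] H. Ruzayqat and E. Awadelkarim, Stochastic differential equations with coupled boundary conditions: solution paths, conditioned laws and their simulation, arXiv:2612.48303, Theorem 4.20 and Proposition 4.24.

[6] E. Subag, The complexity of spherical $p$-spin models – a second moment approach, Ann. Probab. **45**, 3385 (2017).

[7] E. Subag and O. Zeitouni, Concentration of the complexity of spherical pure $p$-spin models at arbitrary energies, arXiv:2109.03163.

[8] J. Z. Imbrie and T. Spencer, Diffusion of directed polymers in a random environment, J. Stat. Phys. **52**, 609 (1988).

[9] E. Bolthausen, A note on the diffusion of directed polymers in a random environment, Commun. Math. Phys. **123**, 529 (1989).

[10] F. Caravenna and J.-D. Deuschel, Pinning and wetting transition for (1+1)-dimensional fields with Laplacian interaction, Ann. Probab. **36**, 2388 (2008).

[11] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

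[12] I. M. Lifshits, S. A. Gredeskul and L. A. Pastur, *Introduction to the Theory of Disordered Systems*, Wiley, 1988.

[13] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[14] M. Cranston, M. Scheutzow and D. Steinsaltz, Linear expansion of isotropic Brownian flows, Electron. Commun. Probab. **4**, 91 (1999).

[15] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators*, Birkhäuser, 1985.

[16] D. W. Stroock and S. R. S. Varadhan, On the support of diffusion processes with applications to the strong maximum principle, Proc. Sixth Berkeley Symp. Math. Statist. Probab. **3**, 333 (1972).
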